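\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent{\it #1.\quad}}{\hfill$\Box$\medskip}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}_2}

\begin{document}
\begin{center}
{\bf \Large Complexes of Nonseparating Curves and}\\[0.09in]
{\bf \Large the Genus of Surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $R$ and $R'$ be compact, connected, orientable surfaces of genera $g$ and $g'$, each with any number of boundary components. We show that if $g\geq 3$ and $g'\leq g$, then every superinjective simplicial map $\N(R)\to\N(R')$ of complexes of nonseparating curves is induced by a homeomorphism once the boundary components are capped with discs. Both inequalities are sharp. When $g$ exceeds an absolute constant, we also treat superinjective maps from $\N(R)$ to the whole complex of curves $\C(R')$. Such a map forces $g'\geq g$. If $g'=g$, then after capping it agrees with a homeomorphism on every curve whose image stays nontrivial.
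\end{abstract}

\section{Introduction}

Throughout, $R$ and $R'$ are compact, connected, orientable surfaces of genera $g$ and $g'$, with $p$ and $p'$ boundary components. The \textit{complex of curves} $\C(R)$ has a vertex for each isotopy class of essential circles on $R$, and a simplex for each set of classes that can be realized disjointly. The nonseparating circles span the subcomplex $\N(R)$. A simplicial map $\lambda$ between such complexes is \textit{superinjective} if $i(\alpha,\beta)\neq0$ implies $i(\lambda(\alpha),\lambda(\beta))\neq0$. Capping all boundary components with discs turns $R$ and $R'$ into closed surfaces $S$ and $S'$. We write $\overline{\alpha}$ for the isotopy class determined by $\alpha$ in the closed surface. We prove three theorems, in which $p$ and $p'$ are arbitrary.

\begin{theorem}\label{A}
Suppose that $g\geq3$ and $g'\leq g$. If $\lambda:\N(R)\to\N(R')$ is a superinjective simplicial map, then $g'=g$ and there is a homeomorphism $f:S\to S'$ with $\overline{\lambda(\alpha)}=f(\overline\alpha)$ for every vertex $\alpha$. When $R$ is closed, a simplicial map $\N(R)\to\N(R')$ is superinjective exactly when such an $f$ exists.
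\end{theorem}

In the next two theorems $g_0$ is an absolute constant.

\begin{theorem}\label{B}
Suppose that $g\geq g_0$. If there is a superinjective simplicial map $\N(R)\to\C(R')$, then $g'\geq g$.
\end{theorem}

\begin{theorem}\label{C}
Suppose that $g'=g\geq g_0$, and let $\lambda:\N(R)\to\C(R')$ be a superinjective simplicial map. There is a homeomorphism $f:S\to S'$ with the following properties.

(i) For every vertex $\alpha$, the class $\overline{\lambda(\alpha)}$ is either trivial or equal to $f(\overline\alpha)$.

(ii) Let $Y\subset S$ be a side of a separating circle of $R$, with genus between $g/3$ and $2g/3$. The subsurface of $R'$ filled by the images of the nonseparating circles in $Y\cap R$, together with its complementary discs in $S'$, is isotopic to $f(Y)$.
\end{theorem}

Section 2 contains general facts about superinjective maps. Theorem \ref{A} is proved in section 3 by counting the components of the complement of the image of a pants decomposition. That count is not available when the image curves may bound discs in $S'$. In section 4 we prove Theorem \ref{B} with Ramsey's theorem and the mod 2 intersection form, and in section 5 we deduce Theorem \ref{C}. The examples of section 6 show that Theorem \ref{A} fails for $g=2$, for $g'=g+1$, and for maps that only send edges to edges. They also show that trivial classes do occur in Theorem \ref{C}. The constant $g_0$ comes from a Ramsey number, and we do not know whether Theorems \ref{B} and \ref{C} hold for all $g\geq3$.

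Irmak \cite{Ir1} proved that superinjective self-maps of $\N(R)$ come from homeomorphisms when $g\geq2$ and $p\leq g-1$. She later extended this to all $p$ and to all edge-preserving self-maps \cite{Ir2}, and we use the closed case of that theorem. De Pool \cite{dP} exhausted $\N(R)$ by finite rigid sets for $g\geq 3$. For maps $\C(R)\to\C(R')$, the rigidity theorems of Shackleton \cite{Sh} and Hern\'andez Hern\'andez \cite{H} assume $3g'+p'\leq3g+p$. Outside that range there are further superinjective maps, obtained for instance by puncturing; see \cite{AS}. The point of the theorems above is that $p'$ is unbounded.

The obstructions to embedding a graph in $\C(R')$ given by clique number, chromatic number and nested complexity length \cite{BCG} all disappear as $p'$ grows. Obstructions that depend only on $g'$ were obtained from nonplanar graphs by Ehrlich, Even and Tarjan \cite{EET} and by Bering and Gaster \cite{BG}. Theorem \ref{B} finds the exact least genus for the graphs $\N(R)$ and $\C(R)$. Bounding genus by the rank of the mod 2 intersection form on a drawing of a graph is a method of Schaefer and \v{S}tefankovi\v{c} \cite{SS} and of Fulek and Kyn\v{c}l \cite{FK}. The passage from large subsurfaces to single curves in section 5 is in the spirit of Brendle and Margalit \cite{BM}.

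\section{Properties of Superinjective Simplicial Maps from $\N(R)$ to $\C(R')$}

In sections 2--5 we assume that $g\geq3$ and that $\lambda:\N(R)\to\C(R')$ is a superinjective simplicial map. Homology has coefficients in $\F$.

We regard the boundary components of $R$ as a set $X$ of marked points on $S$. Circles, arcs and boundaries of subsurfaces are taken to miss $X$. An isotopy in $S$ can be made to cross the points of $X$ one at a time. Hence two circles that are isotopic in $S$ are related by isotopies in $S\setminus X$ and by \textit{pushes}, each of which replaces a circle by a disjoint one cobounding an annulus with it in $S$. The same holds for subsurfaces, where a push replaces a subsurface by a smaller or a larger one.

As in \cite[Lemma 2.1]{Ir1}, $\lambda$ is injective: for two distinct disjoint vertices there is a third vertex intersecting only one of them. Fix a hyperbolic metric on $R'$. For a nonseparating circle $a$, let $a^*\subset R'\subset S'$ be the geodesic representing $\lambda([a])$. If $a,b$ represent distinct vertices of $\N(R)$, then $a^*\cap b^*=\emptyset$ exactly when $i([a],[b])=0$.

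Let $Y\subset S$ be a compact connected subsurface of genus $g(Y)\geq1$. We call $Y$ a \textit{block} if it has one boundary circle. Let $Y^*$ be the union of the $a^*$ over all circles $a$ in the interior of $Y$ that do not separate $Y$. Any two such circles are joined by a sequence of such circles in which consecutive ones cross once \cite[Chapter 4]{FM}. So $Y^*$ is path connected. Paths and loops in $Y^*$ will always lie in finitely many of the $a^*$.

Let $V(Y)\subset H_1(S')$ be the space of classes of loops in $Y^*$, and let $2h(Y)$ be the rank of the intersection form on $V(Y)$. If $Y\subset Z$, then $Y^*\subset Z^*$. If $Y$ and $Z$ have disjoint interiors, then $Y^*\cap Z^*=\emptyset$, so $V(Y)\perp V(Z)$. Thus for disjoint $Y_1,\dots,Y_r\subset Y$,
\begin{equation}\label{add}
h(Y_1)+\dots+h(Y_r)\leq h(Y)\leq g'.
\end{equation}

A \textit{model} of a finite simple graph $\Gamma$ consists of disjoint blocks $M_v$, one for each vertex, and disjoint arcs, one for each edge. The arc of $e=vw$ joins $M_v$ to $M_w$, and its interior misses all the blocks. Let $M_e$ be a thin neighborhood of the union of this arc with $M_v$ and $M_w$. A \textit{drawing} of the model is a map $\gamma:\Gamma\to S'$ taking each vertex $v$ to a point of $M_v^*$ and each edge $e$ to a path in $M_e^*$. In a drawing, disjoint edges have disjoint images, and $\gamma(e)$ misses $M_v^*$ unless $v$ is an end of $e$.

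Let $u_0,u_1,u_2$ and $v_0,v_1,v_2$ be the two vertex classes of $K_{3,3}$. For $i,j\in\{1,2\}$ let $z_{ij}$ be the cycle $u_0v_0u_iv_j$. If $\psi$ is a linear map from $H_1(K_{3,3})$ to a space with a symmetric bilinear form, put
$$Q(\psi)=\psi(z_{11})\cdot\psi(z_{22})+\psi(z_{12})\cdot\psi(z_{21}).$$
Part (i) of the next lemma is known; see \cite{FK}.

\begin{lemma}\label{K33}
(i) If $\gamma:K_{3,3}\to S'$ sends disjoint edges to disjoint sets, then $Q(\gamma_*)=1$.

(ii) If $\psi$ kills all the cycles that avoid some fixed vertex, then $Q(\psi)=0$.
\end{lemma}

\begin{proof}
(i) Perturb $\gamma$ into general position. The cycles $z_{11}$ and $z_{22}$ share only the edge $e=u_0v_0$. So their images have intersection number $c+\epsilon$. Here $c$ counts the crossings between two different edges at $u_0$, together with those between two different edges at $v_0$. The term $\epsilon$ is 1 if the two cycles exchange sides as they run along $e$, and 0 otherwise. Passing to $z_{12},z_{21}$ swaps the two other edges at $u_0$ and changes nothing at $v_0$. So the second intersection number is $c+\epsilon+1$.

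(ii) If the vertex is not $u_0$ or $v_0$, one factor of each product vanishes. If it is $u_0$, then $\psi(z_{1j})=\psi(z_{2j})$. If it is $v_0$, then $\psi(z_{i1})=\psi(z_{i2})$. In both of these cases the two products are equal.
\end{proof}

\begin{lemma}\label{proj}
Suppose $\Gamma$ contains $K_{3,3}$, and let $\gamma$ be a drawing of a model of $\Gamma$. For each vertex $v$ of $\Gamma$ let $U_v\subset V(M_v)$ be a nondegenerate subspace. Let $\pi$ be the orthogonal projection of $H_1(S')$ onto $(\sum U_v)^\perp$. Then $Q(\pi\gamma_*)=1$ on $K_{3,3}$.
\end{lemma}

\begin{proof}
The $U_v$ are mutually orthogonal. If $\pi_v$ is the orthogonal projection onto $U_v$, then $1=Q(\gamma_*)=Q(\pi\gamma_*)+\sum_vQ(\pi_v\gamma_*)$. A cycle avoiding $v$ is drawn disjointly from $M_v^*$, so $Q(\pi_v\gamma_*)=0$ by Lemma \ref{K33}(ii).
\end{proof}

Our homeomorphisms will come from the following result.

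\begin{theorem}[Irmak {\cite[Theorem 1.1]{Ir2}}]\label{Irmak}
Let $S$ be a closed orientable surface of genus at least two. Every map $\N(S)\to\N(S)$ sending edges to edges is induced by a homeomorphism.
\end{theorem}

Let $G_g$ be the M\"obius ladder, a cycle of length $2g-2$ with each pair of opposite vertices joined by a \textit{rung}. It is trivalent, and no two of its edges disconnect it. We have $G_3=K_4$, and $G_g$ has no triangles for $g\geq4$. A pants decomposition of the closed surface $S$ is \textit{good} if its dual graph is $G_g$. Any two disjoint circles with nonseparating union belong to a good decomposition.

\begin{lemma}\label{closed}
Suppose $g'=g$. Let $\phi:\N(S)\to\N(S')$ be a simplicial map such that $\phi(a)\neq\phi(b)$ whenever $a,b$ are disjoint and $a\cup b$ does not separate $S$. Then $\phi$ is induced by a homeomorphism.
\end{lemma}

\begin{proof}
By Theorem \ref{Irmak}, it suffices to show that $\phi(a)\neq\phi(c)$ when $a,c$ are disjoint, nonisotopic, and $a\cup c$ separates.

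Take a good decomposition $P$ in which $a$ is a rung, and let $Z$ be the union of the two pairs of pants adjacent to $a$. The complement of $Z$ is connected of genus $g-3$. For each $0\leq j\leq g-3$ it contains a circle which, together with $a$, cuts $S$ into pieces of genera $j+1$ and $g-2-j$. These are all the possible topological types, so we may assume that $c$ is one of these circles.

Choose an essential circle $e\subset Z$ that pairs off the four boundary circles of $Z$ differently from $a$. If $g=3$, let its pairing differ from that of the other rung too. Then $e\cup c$ does not separate $S$. Neither does $e\cup x$ for $x\in P\setminus\{a\}$. Indeed, for $g=3$ replacing $a$ by $e$ gives a good decomposition, and for $g\geq4$ the dual graph of the complement of $Z$ is a ladder without bridges. If $\phi(a)=\phi(c)$, then $\phi(P)\cup\{\phi(e)\}$ is a simplex with $3g-2$ vertices, which is impossible.
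\end{proof}

\section{Superinjective Simplicial Maps from $\N(R)$ to $\N(R')$}

In this section $g'\leq g$ and every $a^*$ is nonseparating. Let $P$ be a pants decomposition of $S$ by nonseparating circles. Two circles of $P$ are \textit{adjacent} if they lie on a common pair of pants. Put $P^*=\{a^*:a\in P\}$, and let $G^*$ be the dual graph of $P^*$ in $S'$. We identify the edges of $G^*$ with the circles of $P$, and write $d(x)$ for the degree of a vertex $x$.

\begin{lemma}\label{dual}
(i) Adjacent circles of $P$ share a vertex in $G^*$.

(ii) $G^*$ has at least $2g-2$ vertices, each of degree at least two. If it has exactly $2g-2$, then $g'=g$ and all components of the complement of $P^*$ are planar.

(iii) If no vertex has degree two, then $g'=g$ and $P^*$ is a pants decomposition of $S'$.
\end{lemma}

\begin{proof}
(i) We argue as in \cite[Lemma 2.3]{Ir1}. If $a,b$ are adjacent, they lie in one component of the complement of $P\setminus\{a,b\}$. That component contains a nonseparating circle $c$ of $S$ crossing both essentially, for instance the image of $a$ under a high power of a pseudo-Anosov map of the component. A subarc of $c^*$ joins $a^*$ to $b^*$ in the complement of $P^*$.

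(ii) The graph is connected, has no bridges, and has $3g-3$ edges. Its first Betti number plus the genera of the complementary components equals $g'\leq g$.

(iii) The degrees add up to $6g-6$, so by (ii) they all equal three and there are $2g-2$ vertices.
\end{proof}

An edge of $G^*$ whose two ends have degree two meets at most two other edges. So by (i), no circle adjacent to three others gives such an edge.

\begin{lemma}\label{four}
Suppose $g\geq4$ and $P$ is good. Then $G^*$ has no vertex of degree two.
\end{lemma}

\begin{proof}
For a vertex $x$ with $d(x)\geq3$, let $J$ be the set of edges joining $x$ to vertices of degree two, and put $j(x)=|J|$.

Claim: if $j(x)>0$, then $j(x)<2(d(x)-3)$.

Let $H$ be the subgraph of $G_g$ formed by the edges that are incident to $x$ in $G^*$. It has at most $d(x)$ edges. An edge $e\in J$ has four neighbors in $G_g$, and it meets only one other edge at its end of degree two. So at least three of its neighbors are in $H$. That is, in $H$ one end of $e$ is trivalent and the other has degree at least two. In particular $d(x)\geq4$. The claim is clear for $d(x)\geq7$.

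If $d(x)=4$, then $H$ is the tree formed by $e$ and three neighbors, and $j(x)=1$. If $d(x)=5$, then either $H$ has only one trivalent vertex and $j(x)\leq3$, or $H$ is the tree formed by an edge and its four neighbors and $j(x)=1$.

It remains to exclude $d(x)=j(x)=6$. Then $H$ has six edges, no leaves, no triangles and at least two trivalent vertices, so $H=K_{2,3}$. Take a vertex of degree two in $H$. Let $e,e'$ be its edges in $H$, and let $e''$ be its third edge in $G_g$. In $G^*$ the edge $e''$ is not incident to $x$. So it meets $e$ and $e'$ at their ends of degree two, and these ends must be distinct. Then both ends of $e''$ have degree two, which is impossible. This proves the claim.

If there are $n>0$ vertices of degree two, then $\sum j(x)=2n$. By the claim, the sum of $d(x)-3$ over all vertices is positive. This contradicts Lemma \ref{dual}(ii).
\end{proof}

\begin{lemma}\label{three}
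Suppose $g=3$ and $P$ is good. Then $G^*$ has no vertex of degree two.
\end{lemma}

\begin{proof}
Write $a\sim b$ if $a^*$ and $b^*$ are isotopic in $S'$. Call a good decomposition \textit{degenerate} if its graph $G^*$ has a vertex $w$ of degree two. Each circle is adjacent to all the others except the one \textit{opposite} to it in $K_4$. So the two edges at $w$ lead to vertices of degree at least four. Since $G^*$ has six edges and at least four vertices, there are two possibilities.

Type I: both edges lead to the same vertex $x$. Every other edge is adjacent to one of them, hence is incident to $x$. So $G^*$ consists of three bigons joined at $x$.

Type II: they lead to distinct vertices $x,y$. The degrees are then $4,4,2,2$, and $G^*$ consists of two paths $xwy$, $xw'y$ and two edges $xy$. The pairs $\{xw,w'y\}$ and $\{xw',wy\}$ must be opposite, so the two edges $xy$ are opposite.

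In both types the vertices of degree two are annuli, by Lemma \ref{dual}(ii). So the $\sim$-classes in $P$ have sizes $2,2,2$ in type I. They have sizes $2,2,1,1$ in type II, where the two single circles are opposite. Conversely, a good decomposition with two equivalent circles is degenerate. It follows that a good decomposition sharing five circles with a degenerate one is degenerate.

Suppose $P$ is degenerate, and remove a pair of opposite circles. The set $P_0$ of the remaining four cuts $S$ into four-holed spheres $Z,Z'$. An essential circle in either of them pairs off $P_0$ by one of the three fixed point free involutions $\sigma_1,\sigma_2,\sigma_3$. Choose circles $z_i\subset Z$ and $z_i'\subset Z'$ inducing $\sigma_i$, and put $P_{ij}=P_0\cup\{z_i,z_j'\}$. We arrange that $P=P_{12}$. For $i\neq j$ the decomposition $P_{ij}$ is good, and in it $q\in P_0$ is opposite to $\sigma_i\sigma_j(q)$. These six decompositions are linked by changing one circle at a time, so all are degenerate.

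Claim 1: type II does not occur.

Otherwise remove the pair $\{xw,w'y\}$. The circles of $P_0$ are then pairwise inequivalent, so each $P_{ij}$ with $i\neq j$ has type II. Hence $z_i\sim q_i$ and $z_j'\sim q_j'$ for unique $q_i,q_j'\in P_0$, and $q_i\neq q_j'$. The other two circles of $P_0$ are opposite in $P_{ij}$, so $q_i$ and $q_j'$ are opposite too. Thus $\sigma_i(q_i)=\sigma_j(q_j')$ for all $i\neq j$, which forces $q_1=q_1'$. Now $P_{11}^*$ contains three parallel circles, so its dual graph has an edge with both ends of degree two. But each circle of $P_{11}$ is adjacent to at least three others. This is a contradiction.

Claim 2: if $P$ is degenerate, $z\in P$, and $z''$ is an essential circle in the four-holed sphere around $z$, then $z''\sim z$.

Take $z=z_1$. In type I, any five circles determine the class of the sixth. Replacing $z_1$ by $z''$ in at least one of $P_{12},P_{13}$ gives a good decomposition, and the claim follows.

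Now let $c_1,c_2$ be adjacent circles of a degenerate $P$. They lie in a five-holed sphere of the complement of the other four circles. Two of its holes $d^+,d^-$ come from the same circle; call the others $s_1,s_2,s_3$. We can draw the holes in the cyclic order $d^+,s_1,d^-,s_2,s_3$ so that $c_1,c_2$ are the first two of the five standard circles surrounding consecutive holes:
$$c_1=(d^+s_1),\quad c_2=(d^-s_2),\quad c_3=(s_3d^+),\quad c_4=(s_1d^-),\quad c_5=(s_2s_3).$$
Here $c_i$ is disjoint from $c_{i+1}$, with indices mod 5. Replacing $\{c_1,c_2\}$ by $\{c_2,c_3\}$ and then by $\{c_3,c_4\}$ gives good, hence degenerate, decompositions. Claim 2 for $P$ gives $c_1\sim c_3$ and $c_2\sim c_5$. Claim 2 for the last decomposition gives $c_3\sim c_5$. So $c_1\sim c_2$. Hence all six circles of $P$ are equivalent, which is false in type I.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
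By the three lemmas, $g'=g$ and $P^*$ is a pants decomposition of $S'$ for every good $P$. Let $a,b$ be nonseparating circles that differ by a push. Some set of $3g-4$ circles completes each of them to a good decomposition. Since $a^*$ and $b^*$ are disjoint or equal, they are isotopic in $S'$. So $\overline{\lambda(\alpha)}$ depends only on $\overline\alpha$, and we obtain a simplicial map $\N(S)\to\N(S')$. It is injective on good decompositions, so Lemma \ref{closed} gives $f$. The converse for closed $R$ holds because capping does not increase intersection numbers.
\end{proof}

\section{Superinjective Simplicial Maps and the Genus of $R'$}

We return to maps $\lambda:\N(R)\to\C(R')$, with no assumption on $g'$. We begin with some linear algebra.

Fix a finite set of \textit{types}, each with a positive integer length. A \textit{symbol} is a pair $(\tau,x)$, where $\tau$ is a type and $x$ is a strictly increasing tuple of rational numbers of the length of $\tau$. A \textit{pattern} is a symmetric $\F$-valued function $\omega$ on pairs of symbols $(\tau,x),(\sigma,y)$ with two properties. It depends only on $\tau$, $\sigma$ and the signs of the differences $x_i-y_j$, and it vanishes when $\max x<\min y$. There are finitely many patterns. We extend $\omega$ bilinearly. Let $r(n)$ be its rank on the symbols with entries in a set of $n$ numbers; this does not depend on the set.

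\begin{lemma}\label{pattern}
Suppose $r(n)\leq n$ for all $n$. Then there are $\ell(\tau,i)\in\F$ such that
$$\omega\big((\tau,x),(\sigma,y)\big)=\sum_{x_i=y_j}\ell(\tau,i)\,\ell(\sigma,j).$$
\end{lemma}

\begin{proof}
Suppose $x_i=y_j$. Let $J^+$ be the change in $\omega$ when $y_j$ is slightly increased, and $J^-$ the change when it is slightly decreased.

Claim: $J^\pm$ depends only on $(\tau,i)$ and $(\sigma,j)$.

The pairs $(x,y)$ with $x_i=y_j$ form a convex set. So any two of their order types are related by steps that make or break a single further coincidence $x_k=y_l$. Suppose then that $x_i=y_j=t$ and $x_k=y_l=t'\neq t$. Take $N$ numbers $t_1<\dots<t_N$ very near $t$, and $N$ numbers $t'_1<\dots<t'_N$ very near $t'$. Move $(x_i,x_k)$ to $(t_a,t'_{a'})$ and $(y_j,y_l)$ to $(t_b,t'_{b'})$. The value of $\omega$ becomes $F(b-a,b'-a')$, where $F$ depends only on the signs of its arguments. The function
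$$D(s,s')=F(s,s')+F(s+1,s')+F(s,s'+1)+F(s+1,s'+1)$$
is supported in $\{-1,0\}^2$. Consider the matrix $D(b-a,b'-a')$ with rows $1\leq a,a'\leq N$ and columns $1\leq b,b'<N$. Its columns are sums of columns of $\omega$, so its rank is at most $2N+O(1)$.

If $D\neq0$, let $(s_0,s_0')$ be the lexicographically largest point of its support. The rows $(b-s_0,b'-s_0')$ form a triangular submatrix of size $(N-1)^2$ with ones on the diagonal. This is impossible for large $N$. So $D=0$, and $F(0,s')+F(\pm1,s')$ is independent of $s'$. The claim follows.

Write $\mu=(\tau,i)$, $\nu=(\sigma,j)$ and $B_{\mu\nu}=J^+$. By symmetry $J^-=B_{\nu\mu}$. Starting from a position with $\max x<\min y$ and moving one entry at a time, we find
\begin{equation}\label{jump}
\omega\big((\tau,x),(\sigma,y)\big)=\sum_{x_i=y_j}B_{\mu\nu}+\sum_{x_i>y_j}(B_{\mu\nu}+B_{\nu\mu}).
\end{equation}
For $a=1,\dots,N$ let $\xi_\mu(a)$ be the symbol of type $\tau$ with $x_i=a$ and with the other entries fixed outside $[1,N]$. Put $d_\mu(a)=\xi_\mu(a)+\xi_\mu(a+1)$ for $a<N$. By (\ref{jump}), the matrix $\big(\omega(d_\mu(a),d_\nu(b))\big)_{\mu,\nu}$ equals $B$ for $b=a+1$, equals $B+B^T$ for $b=a$, equals $B^T$ for $b=a-1$, and vanishes otherwise. The rows $a\leq N-2$ and the columns $b\geq2$ form a block triangular matrix. So $(N-2)\,\mathrm{rank}\,B\leq N+O(1)$, and $\mathrm{rank}\,B\leq1$.

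If $B$ has rank one and is not symmetric, there are vectors $v,w$ with $B(v,w)=1$ and $B(v,v)=B(w,w)=B(w,v)=0$. Let $d_v(a),d_w(a)$ be the corresponding combinations of the $d_\mu(a)$. The $d_v(a)$ pair to zero with each other, and so do the $d_w(a)$. Also $\omega(d_v(a),d_w(b))=1$ exactly for $b\in\{a,a+1\}$. This gives rank $2(N-1)$, again too large. So $B_{\mu\nu}=\ell(\mu)\ell(\nu)$ for some $\ell$, possibly zero, and (\ref{jump}) is the required formula.
\end{proof}

Call a block $Y$ \textit{full} if $h(Y)\geq g(Y)$.

\begin{lemma}\label{full}
There is an absolute constant $k_0$ such that every block of genus $k_0$ contains a full block.
\end{lemma}

\begin{proof}
Take two round discs, $D^+$ above $D^-$. Join them by $2k_0+1$ parallel bands, each with a half twist, numbered from left to right. The result is an orientable surface of genus $k_0$ with one boundary circle. We embed it in the given block away from $X$. The core of band $i$ ends at points $i^\pm\in\partial D^\pm$. For a set $I$ of indices, let $F_I$ be the union of the discs and the bands in $I$. If $|I|\geq3$ is odd, then $F_I$ is a block of genus $(|I|-1)/2$. If $\max I<\min I'$, then $F_I$ and $F_{I'}$ can be isotoped apart.

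\textit{Two models of $K_{3,3}$.} A triple of indices $i<j<l$ determines a theta graph, made of the three cores and the chords $i^\pm j^\pm$, $j^\pm l^\pm$. Its neighborhood is a block of genus one. Take six triples, each to the left of the next, with middle indices $w_1,\dots,w_6$. Take one more index $t$ to the right of them all. The six blocks are the vertices $1,\dots,6$, and the edges are as follows.
\begin{itemize}
\item The edges $12,23,34,45,56,14$ are the chords of $D^+$ between the corresponding points $w_v^+$.
\item The edge $36$ is the chord $w_3^-w_6^-$.
\item The edge $16$ is the path $w_1^+t^+t^-w_6^-$, and the edge $52$ is the path $w_5^+t^+t^-w_2^-$.
\end{itemize}
No two of the chords cross. The last two edges can be pushed apart in band $t$. Indeed, $16$ enters the band to the right of $52$, and because of the half twist it leaves to the left of $52$, as it must in order to reach $w_6^-$. So we have a model of $K_{3,3}$ depending on 19 indices. Reversing left and right gives a second model, with $t$ to the left of the six triples.

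For each triple, with block $M$, choose a point of $M^*$. The subsurface $M_e$ of an edge involves only six or seven indices. For each of the two models, each edge $e$, and each choice of these indices, choose a path in $M_e^*$ between the chosen points.

\textit{Ramsey's theorem.} A type consists of one of the two models and a cycle $z$ of $K_{3,3}$. (Every nonzero element of $H_1(K_{3,3})$ is a single cycle.) Its length is the number of indices that the edges of $z$ involve. For a symbol $\xi=(\tau,x)$ whose entries are indices of bands, the chosen paths form a loop with class $c(\xi)\in V(F_x)$. If $\eta=(\sigma,y)$ and $\max x<\min y$, then $c(\xi)\cdot c(\eta)=0$.

Choose an odd number $L\geq69$ such that every pattern violating the hypothesis of Lemma \ref{pattern} violates it for some $n<L$. By Ramsey's theorem, if $k_0$ is large enough in terms of $L$, there is a set $I$ of $L$ indices on which $c(\xi)\cdot c(\eta)$ depends only on the types and on the relative order of the entries. As $L\geq38$, this defines a pattern $\omega$.

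Suppose $r(n)>n$ for some $n<L$. Take $I'\subset I$ of size $n$ or $n+1$, whichever is odd. Then $2h(F_{I'})>n\geq2g(F_{I'})$, so $F_{I'}$ is full.

Otherwise Lemma \ref{pattern} applies. Put $u(\tau,x)=\sum_i\ell(\tau,i)\mathbf{e}_{x_i}\in\F^I$, where the $\mathbf{e}_s$ are the standard basis vectors. With the standard dot product on $\F^I$,
\begin{equation}\label{dot}
c(\xi)\cdot c(\eta)=u(\xi)\cdot u(\eta)
\end{equation}
for all symbols with entries in $I$. Since $c(\xi)\cdot c(\xi)=0$, each $u(\xi)$ lies in the space $E$ of vectors of even weight.

Claim: in either model, for any 19 indices in $I$, some cycle has a symbol $\xi$ for which the coordinate of $u(\xi)$ at $t$ is nonzero.

Let $x$ be the set of the 19 indices, $\gamma$ the drawing given by the chosen paths, and $\xi_z$ the symbol of the cycle $z$. We first check that $z\mapsto u(\xi_z)$ is linear. This is clear if $\ell=0$. If $z_1+z_2+z_3=0$, then $\sum_i c(\xi_{z_i})=0$, so $\sum_i\omega(\xi_{z_i},\eta)=0$. This holds for all $x$ and $\eta$ in $I$. It involves at most 38 numbers, so it holds for all rational $x$ and $\eta$. Given $s\in x$, choose $\eta$ meeting $x$ only in $s$, at a position where $\ell=1$. We see that the coordinate of $\sum_i u(\xi_{z_i})$ at $s$ is zero.

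Let $u_s:H_1(K_{3,3})\to\F$ be the coordinate of this linear map at $s$. By (\ref{dot}) and Lemma \ref{K33}(i),
$$1=Q(\gamma_*)=\sum_{s\in x}Q(u_s).$$
If $s$ belongs to the triple of a vertex, then $u_s$ kills the cycles avoiding that vertex, so $Q(u_s)=0$. Hence $Q(u_t)=1$ and $u_t\neq0$. This proves the claim.

Now suppose that the vectors $u(\xi)$ do not span $E$. Then some nonconstant $\chi\in\F^I$ is orthogonal to all of them. Adding a constant vector if necessary, we may assume that $\chi$ has at least 35 zeros. Choose $t$ with $\chi_t=1$. Eighteen zeros lie on one side of $t$; use them for the six triples. The claim gives $\xi$ with $\chi\cdot u(\xi)=1$, a contradiction.

So the $u(\xi)$ span $E$. The dot product is nondegenerate on $E$ because $L$ is odd. By (\ref{dot}), $2h(F_I)\geq L-1=2g(F_I)$, and $F_I$ is full.
\end{proof}

Put $k=6k_0^2$, $m=6k$ and $g_0=5m+1$. Theorem \ref{B} follows from (\ref{add}) and the next theorem, applied to a block of genus $g$.

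\begin{theorem}\label{big}
Every block $Y$ of genus at least $k$ is full.
\end{theorem}

\begin{proof}
Take a maximal family $M_1,\dots,M_r$ of disjoint full blocks of genus at most $k_0$ in the interior of $Y$. Their complement in $Y$ is connected, and its genus $t$ is less than $k_0$ by Lemma \ref{full}. Hence $rk_0>6k_0^2-k_0$, and $r>6t$.

Choose $t$ disjoint blocks of genus one in the complement. By disjoint arcs, join each of them to six of the $M_i$, using no $M_i$ twice. Taking neighborhoods gives $t$ disjoint blocks. Let $Z$ be one of them, containing $M_1,\dots,M_6$ say. Collapsing these six blocks to points turns $Z$ into a one-holed torus. So $Z$ contains a model of $K_{3,3}$ with vertices $M_1,\dots,M_6$. Apply Lemma \ref{proj} with $\dim U_i=2h(M_i)$. It gives two classes in $V(Z)$ that are orthogonal to all the $U_i$ and have odd intersection. Thus
$$h(Z)\geq1+\sum_{i=1}^6h(M_i)\geq g(Z).$$
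These $t$ blocks and the unused $M_i$ are disjoint and full, and their genera add up to $g(Y)$. Now apply (\ref{add}).
\end{proof}

\section{Superinjective Simplicial Maps from $\N(R)$ to $\C(R')$ in Equal Genus}

Here $g'=g\geq g_0$. Write $Y^c$ for the closure of the complement of a subsurface $Y$. A \textit{ring} is a connected subsurface with two boundary circles and connected complement. We call $Y$ \textit{wide} if it is a block with $g(Y),g(Y^c)\geq k$, or a ring with $g(Y),g(Y^c)\geq m$. Let $b(Y)$ be the number of boundary circles of $Y$.

\begin{lemma}\label{dim}
Suppose $Y$ is wide. Then $\dim V(Y)=2g(Y)+b(Y)-1$ and $h(Y)=g(Y)$.
\end{lemma}

\begin{proof}
The claimed dimensions for $Y$ and $Y^c$ add up to $2g$, and $V(Y)\perp V(Y^c)$. Also $h(Y)\geq g(Y)$ by Theorem \ref{big}, as $Y$ contains a block of the same genus. So it suffices to show that $\dim V(Y)\geq2g(Y)+b(Y)-1$. For blocks this is Theorem \ref{big}.

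Let $Y$ be a ring. Choose disjoint blocks $M_1,M_2,M_3\subset Y$ and $M_4,\dots,M_9\subset Y^c$ of genus at least $k$, whose genera add up to $g-1$. By the case of blocks, $U=\sum V(M_i)$ is nondegenerate of dimension $2g-2$. Let $\pi$ be the orthogonal projection onto the plane $U^\perp$.

Collapsing the $M_i$ to points turns $S$ into a torus $T$, and $Y$ into an essential annulus. Triangulate $T$ as a $3\times3$ grid with parallel diagonals, with these nine points as vertices and with one row inside the annulus. The 1-skeleton $\Gamma$ is $K_{3,3,3}$, and we have a model of it. Let $\gamma$ be a drawing.

Each triangle, together with its three blocks, has a neighborhood that is a wide block. By dimension, its space $V$ is the sum of the three spaces $V(M_i)$. So $\pi\gamma_*$ kills the boundaries of the triangles, and it induces a map $H_1(T)\to U^\perp$. Since $\Gamma$ contains $K_{3,3}$, Lemma \ref{proj} shows that this map is onto, hence injective. The row inside $Y$ therefore gives a class of $V(Y)$ that is not in $U$. So $\dim V(Y)>2g(Y)$.
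\end{proof}

Let $Y$ be wide. A \textit{carrier} of $Y$ is a connected union of finitely many of the circles forming $Y^*$, whose loops give all of $V(Y)$. Fix a hyperbolic metric on $S'$.

\begin{lemma}\label{hat}
Suppose $Y$ is wide. A regular neighborhood of a carrier of $Y$, together with its complementary discs, is isotopic to a subsurface $\widehat Y\subset S'$ with geodesic boundary that is homeomorphic to $Y$. It depends only on the isotopy class of $Y$ in $S$. Moreover $\widehat{Y^c}=(\widehat Y)^c$, and $Y\subset Z$ implies $\widehat Y\subset\widehat Z$ for wide $Z$.
\end{lemma}

\begin{proof}
The neighborhood has genus $h(Y)=g(Y)$. Its complementary components $C$ therefore satisfy
$$\sum_C(b(C)-1)=\dim V(Y)-2h(Y)=b(Y)-1,\qquad\sum_Cg(C)=g(Y^c).$$
If the neighborhood is thin, one component $C_0$ contains a carrier of $Y^c$. Then $2g(C_0)+b(C_0)-1\geq\dim V(Y^c)=2g(Y^c)+b(Y)-1$. So $C_0$ is homeomorphic to $Y^c$, and the other components are discs. This gives $\widehat Y$.

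Nested carriers give nested subsurfaces. Nested subsurfaces with geodesic boundary and equal Euler characteristic coincide. Any two carriers lie in a third, so $\widehat Y$ is independent of the carrier. The same remarks give the statement on inclusions, show that $\widehat Y$ is unchanged by pushes, and show that the inclusion $\widehat{Y^c}\subset(\widehat Y)^c$ is an equality.
\end{proof}

In particular, if two wide subsurfaces $Y,Z$ have disjoint interiors, so do $\widehat Y$ and $\widehat Z$.

\begin{lemma}\label{phi}
There is a map $\phi$ from the vertices of $\N(S)$ to nonseparating geodesics of $S'$ such that $\partial\widehat W=\phi(a)\cup\phi(b)$ for every wide ring $W$ with boundary $a\cup b$.
\end{lemma}

\begin{proof}
Suppose three disjoint circles cut $S$ into wide rings $W,W',W''$, with $W\cap W'=a$. We call $(W,W')$ an \textit{$a$-pair}. The rings $\widehat W,\widehat{W'},\widehat{W''}$ have disjoint interiors, so they cover $S'$ by Euler characteristic. Each has two boundary geodesics, so they are arranged in a cycle, and any two of them share exactly one geodesic. Put $\phi(a)=\widehat W\cap\widehat{W'}$.

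We show that this does not depend on the $a$-pair, using Putman's method \cite{P}. It is unchanged when $W$ and $W'$ are shrunk to rings of genus $m$ adjacent to $a$. The mapping class group $\mathcal M$ of $S$ cut along $a$ acts transitively on the pairs of such rings, with $W$ on a fixed side of $a$.

Choose circles $b_1,\dots,b_4$ so that $a,b_1,\dots,b_4$ cut $S$ into wide rings $W_0,\dots,W_4$, in this cyclic order, with $W_0\cap W_4=a$ and $g(W_0)=g(W_4)=m$. For $\theta\in\mathcal M$, the images under $\theta$ of the three $a$-pairs
$$(W_0,\,W_2\cup W_3\cup W_4),\qquad(W_0,W_4),\qquad(W_0\cup W_1\cup W_2,\,W_4)$$
give the same geodesic $\Phi(\theta)$. If $t\in\mathcal M$ is the Dehn twist about a circle missing $b_1\cup b_2$, or about a circle missing $b_3\cup b_4$, then $\Phi(\theta t)=\Phi(\theta)$.

Such twists generate $\mathcal M$. Indeed, the cut surface is a neighborhood of a chain $c_1,\dots,c_{2g-1}$. The twists about these circles and about one boundary circle of a neighborhood of $c_1\cup c_2\cup c_3$ generate $\mathcal M$ \cite[Section 4.4]{FM}. The $b_j$ may be taken to be band sums of $a$ with the boundaries of neighborhoods of initial subchains of even length. Then each generating circle meets at most one $b_j$. So $\Phi$ is constant and $\phi(a)$ is well defined.

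Finally, let $a\cup b$ bound a wide ring. One of its two sides has genus at least $2m$, so a third circle cuts that side into two wide rings. The formula for $\partial\widehat W$ follows from the first paragraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $Y$ be a wide block of genus greater than $m$, and let $a\subset Y$ be nonseparating. Then $a$ is a boundary circle of a wide ring inside $Y$, so
\begin{equation}\label{inside}
\phi(a)\subset\mathrm{int}\,\widehat Y .
\end{equation}

Let $a,c$ be disjoint nonseparating circles. If $a\cup c$ does not separate, there is a block $Y$ with $a\subset Y$, $c\subset Y^c$ and $g(Y),g(Y^c)>m$. By (\ref{inside}), $\phi(a)$ and $\phi(c)$ are disjoint and distinct. Since $a^*$ lies in a carrier of $Y$, it can also be isotoped off $\phi(c)$. If $a\cup c$ separates, its larger side splits into two wide rings, one adjacent to $a$ and one to $c$. So $\phi(a)$ and $\phi(c)$ do not cross. By Lemma \ref{closed}, $\phi$ is induced by a homeomorphism $f$.

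We have just seen that $a^*$ can be isotoped off $f(c)$ whenever $c$ is disjoint from $a$ and $a\cup c$ does not separate. These circles $c$ fill the complement of $a$. So $a^*$ is trivial in $S'$ or isotopic to $f(a)$, which is (i).

For $Y$ as in (ii), the nonseparating circles of $Y$ fill it. By (\ref{inside}), $f(Y)$ is isotopic into $\widehat Y$, hence isotopic to it. A large enough carrier of $Y$ fills the same subsurface of $R'$ as $Y^*$ does, so (ii) follows from Lemma \ref{hat}.
\end{proof}

\section{Examples}

In this section $R$ is closed and $g\geq2$. Given an arc joining two boundary circles of a surface, the circle \textit{surrounding} it is the third boundary circle of a neighborhood of the arc and those two circles.

\medskip
\noindent{\bf Example 1} (puncturing; see \cite{AS}). Give $R$ a hyperbolic metric, and remove $p'$ points that lie on no simple closed geodesic. Sending each class to its geodesic defines a superinjective map $\N(R)\to\N(R')$ with $g'=g$. So the maps of Theorem \ref{A} exist for every $p'$.

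\medskip
\noindent{\bf Example 2} (trivial images, and $g'=g+1$). Let $a$ be a nonseparating geodesic, and let $x\in a$ lie on no other simple closed geodesic. Regard $R\setminus\{x\}$ as the interior of a surface with one boundary circle. Attach a four-holed sphere along that circle, with new boundary circles $\partial_1,\partial_2,\partial_3$. Extend $a\setminus\{x\}$ to an arc from $\partial_1$ to $\partial_2$. Send $a$ to the circle surrounding this arc, and every other vertex to its geodesic.

Such a geodesic can be isotoped off the arc only if it is disjoint from $a$, so the map is superinjective. Here $g'=g$, and $\overline{\lambda(a)}$ is trivial. Now glue $\partial_2$ to $\partial_3$. We get a superinjective map $\N(R)\to\N(R')$ with $g'=g+1$, for which $\overline{\lambda(a)}$ is disjoint from every other $\overline{\lambda(\alpha)}$. After capping, this map is not even superinjective.

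\medskip
\noindent{\bf Example 3} ($g=2$). The quotient of $R$ by the hyperelliptic involution is a sphere with six marked points $x_1,\dots,x_6$. The vertices of $\N(R)$ correspond to the classes of arcs joining two distinct marked points, and the edges to pairs of arcs that are disjoint, endpoints included \cite{BH}. Taking surrounding circles shows that Theorem \ref{B} fails for $g=2$. We show that Theorem \ref{A} fails as well.

Give the sphere a hyperbolic metric with cone angle $\pi$ at $x_1,\dots,x_4$ and cusps at $x_5,x_6$, and make the arcs geodesic. The double cover branched over $x_1,\dots,x_4$ is a hyperbolic torus with four cusps $y_5,y_5',y_6,y_6'$. For an arc $\alpha$ let $L_\alpha$ be its preimage; if $\alpha$ joins $x_5$ to $x_6$, keep only the component starting at $y_5$. Then $L_\alpha$ is a nonseparating closed geodesic or a geodesic joining two different cusps. Two arcs $\alpha,\beta$ are disjoint exactly when $L_\alpha,L_\beta$ are disjoint and share no cusp.

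Replace the cusps by boundary circles. Attach a pair of pants along $y_6$, with new boundary circles $\partial_1,\partial_2$. If $L_\alpha$ is closed, send $\alpha$ to it. If $L_\alpha$ joins $y_5$ to $y_6$, extend it to $\partial_2$ and take the surrounding circle. In all other cases take the circle surrounding $L_\alpha$. This map is simplicial and superinjective. Each surrounding circle encloses exactly one of $y_5$ and $\partial_1$, so it becomes nonseparating when $y_5$ is glued to $\partial_1$.

We obtain a superinjective map $\N(R)\to\N(R')$ with $g'=2$ and $p'=3$. After capping, all the surrounding circles are isotopic to each other.

\medskip
\noindent{\bf Example 4} (edge-preserving maps). By \cite{BBF}, the vertices of $\N(R)$ can be colored with finitely many colors, say $n$, so that the two ends of each edge have different colors. A torus with $n$ boundary components contains $n$ disjoint, pairwise nonisotopic, nonseparating circles. Sending the colors to these circles gives a map $\N(R)\to\N(R')$ with $g'=1$ that takes edges to edges. So, in contrast with \cite{Ir2}, superinjectivity cannot be weakened to this condition when $p'$ is unbounded.

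\end{document}
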